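\documentclass[11pt,a4paper,oneside,reqno]{amsproc}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lb}{\boldsymbol\lambda}
\newcommand{\HH}{\mathcal H}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the Chavan--Trivedi criterion]{A short proof of the Chavan--Trivedi criterion for Wold-type decomposition on a rootless directed tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

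\begin{abstract}
Chavan and Trivedi determined which left-invertible weighted shifts on a rootless directed tree have Wold-type decomposition. Their criterion consists of two alternatives, both phrased in terms of a series $\alpha_{\lb}(v)$ attached to each vertex $v$. We give a short, self-contained proof. It rests on the observation that the numbers $1/\alpha_{\lb}(v)$ are the diagonal entries of the orthogonal projection onto the hyper-range. The proof also shows that the second alternative holds precisely for the non-analytic isometries.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

We write $\mathbb Z$ for the integers and $\mathbb N$ for $\{0,1,2,\ldots\}$. Let $T$ be a bounded left-invertible operator on a complex Hilbert space $\HH$. Every power of $T$ has closed range, so the \emph{hyper-range} $T^\infty(\HH):=\bigcap_{n\in\mathbb N}T^n\HH$ is a closed subspace. When it is $\{0\}$, the operator $T$ is called \emph{analytic}. The symbol $[\ker T^*]_T$ denotes the closed linear span of the spaces $T^n(\ker T^*)$, $n\in\mathbb N$. In the terminology of Shimorin \cite{S2001}, $T$ has \emph{Wold-type decomposition} when its hyper-range is a reducing subspace on which $T$ is unitary, and
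\[
\HH=T^\infty(\HH)\oplus[\ker T^*]_T .
\]
The \emph{Cauchy dual} $T':=T(T^*T)^{-1}$ is again left-invertible, because $T^*T'=I$. We need two standard facts: Shimorin's duality \cite[Proposition~2.7]{S2001} and the classical Wold theorem \cite[Chapter~I, Theorem~1.1]{SF}. Their proofs take a few lines and are recalled in the appendix.

\begin{proposition}\label{classical}
Let $T$ be a bounded left-invertible operator on $\HH$. Then
\begin{itemize}
\item[(i)] $\HH\ominus[\ker T^*]_T=(T')^\infty(\HH)$,
\item[(ii)] if $T$ is an isometry, then $T$ has Wold-type decomposition.
\end{itemize}
\end{proposition}

Shimorin \cite[p.~185]{S2001} raised the problem of extending (ii) to norm-increasing $m$-concave operators with $m\ge3$. Counterexamples have recently been given by Kujur \cite{K2026} for $m\ge4$ and by Suciu \cite{Su2026} for $m=3$. Those of Kujur are weighted shifts on a rootless directed tree. This class had been proposed as a source of counterexamples by Chavan and Trivedi \cite{CT2026}, who settled the following question.

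\begin{question}
On a rootless directed tree, how do the weights of a left-invertible weighted shift decide whether it has Wold-type decomposition?
\end{question}

Our purpose is to prove their answer in a simpler way. To state it, we fix some notation; the general theory can be found in \cite{JJS2012}.

As in \cite{CT2026}, the directed tree $\mathcal T=(V,\mathcal E)$ is countably infinite and has neither a root nor leaves. Thus the parent map, which we denote by $p$, sends $V$ onto $V$. A vertex may have infinitely many children. Writing $p^n$ for the $n$th iterate of $p$, put
\[
G_{v,n}:=\{u\in V: p^n(u)=p^n(v)\},\qquad A(v,n):=G_{v,n}\setminus G_{v,n-1}
\]
for $v\in V$ and $n\in\mathbb N$, where $G_{v,-1}:=\emptyset$. The sets $G_{v,n}$ increase with $n$, and their union is the \emph{generation} of $v$. A \emph{bilateral path} is a sequence $\{v_m\}_{m\in\mathbb Z}$ of vertices with $p(v_m)=v_{m-1}$ for all $m$.

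The relation ``$p^k(u)=p^l(v)$ for some $k,l\in\mathbb N$'' is an equivalence relation which holds between the two ends of every edge. As $\mathcal T$ is connected, it holds for all $u,v\in V$. For a bilateral path, $p^k(u)=p^l(v_0)$ means that $p^k(u)=p^k(v_{k-l})$. Hence
\begin{equation}\label{path}
\text{each bilateral path meets every generation.}
\end{equation}

Let $\{e_v\}_{v\in V}$ be the standard orthonormal basis of $\ell^2(V)$, and let $\lb=\{\lambda_v\}_{v\in V}$ be a family of positive numbers. The \emph{weighted shift} $S_{\lb}$ acts by
\[
(S_{\lb}f)(v)=\lambda_v f(p(v)),\qquad f\in\ell^2(V),\ v\in V,
\]
and is assumed throughout to be bounded on $\ell^2(V)$. It is \emph{balanced} if $v\mapsto\|S_{\lb}e_v\|$ is constant on each generation. With $\lb^{(n)}(v):=\prod_{j=0}^{n-1}\lambda_{p^j(v)}$, the empty product being $1$, iteration of the definition gives
\begin{equation}\label{powers}
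S_{\lb}^ne_w=\sum_{u:\,p^n(u)=w}\lb^{(n)}(u)\,e_u,\qquad w\in V,\ n\in\mathbb N
\end{equation}
(cf.\ \cite[Lemma~6.1.1]{JJS2012}). For fixed $n$, these vectors have pairwise disjoint supports. In particular, $S_{\lb}^*S_{\lb}$ is diagonal:
\begin{equation}\label{diagonal}
(S_{\lb}^*S_{\lb}f)(v)=\|S_{\lb}e_v\|^2f(v),\qquad f\in\ell^2(V),\ v\in V.
\end{equation}
Consequently, as noted in \cite{CT2016}, the Cauchy dual of a left-invertible $S_{\lb}$ is the left-invertible weighted shift $S_{\lb'}$ with the positive weights
\[
\lambda'_v:=\lambda_v/\|S_{\lb}e_{p(v)}\|^2,\qquad v\in V.
\]
Finally, the series introduced in \cite{CT2026} is
\begin{equation}\label{series}
\alpha_{\lb}(v):=\sum_{k=0}^\infty\ \sum_{u\in A(v,k)}\bigg(\frac{\lb^{(k)}(u)}{\lb^{(k)}(v)}\bigg)^2\in[1,\infty],\qquad v\in V.
\end{equation}

\begin{theorem}[{Chavan and Trivedi \cite[Theorem~1.3]{CT2026}}]\label{main}
A left-invertible weighted shift $S_{\lb}$ on $\mathcal T$ has Wold-type decomposition if and only if it satisfies one of the following two mutually exclusive conditions:
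\begin{itemize}
\item[(i)] $\alpha_{\lb}$ and $\alpha_{\lb'}$ are both infinite at some vertex $($equivalently, at every vertex$)$;
\item[(ii)] $\alpha_{\lb}$ is finite at some vertex $($equivalently, at every vertex$)$, the identity
\begin{equation}\label{weight}
\lambda_v=\sqrt{\alpha_{\lb}(p(v))/\alpha_{\lb}(v)}
\end{equation}
holds along a bilateral path $($equivalently, at every vertex$)$, and $S_{\lb}$ is balanced.
\end{itemize}
\end{theorem}

\begin{remark}
We shall see that (ii) says exactly that $S_{\lb}$ is a non-analytic isometry. The closest earlier statements known to us concern norm-increasing shifts. Such a shift is an isometry if it is $m$-concave and some generation is finite \cite[Corollary~4.5]{CT2026}, or if it is $3$-concave and non-analytic \cite[Proposition~3.4]{K2026}. Both results are deduced there from the structure theorem \cite[Theorem~4.1]{CT2026}.
\end{remark}

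The original proof of Theorem~\ref{main}, which is the only one we know of, has three stages. It first compares the series at two vertices of a generation through the combinatorics of the sets $A(v,n)$ \cite[Section~2]{CT2026}. Next, it constructs an orthogonal basis of the hyper-range and computes $S_{\lb}$ on it \cite[Theorem~3.1]{CT2026}. Lastly, it computes $S_{\lb}^*$ on this basis, finds when the hyper-range is reducing, and proves a decomposition theorem for balanced shifts \cite[Theorem~4.1]{CT2026}. These two theorems are of independent interest, and we neither use nor reprove them. In their place we have two observations:
\begin{itemize}
\item The partial sums of \eqref{series} have a closed form, which accounts for every parenthesis in Theorem~\ref{main} (Section~\ref{S2}).
\item The reciprocal of this closed form is the squared length of the projection of $e_v$ onto the range of $S_{\lb}^n$ (Section~\ref{S3}).
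\end{itemize}
In Section~\ref{S4}, they reduce the non-analytic case to the Wold theorem for isometries. Section~\ref{S5} contains two illustrations, which play no part in the proof.

\section{Partial sums of the series}\label{S2}

From now on, $S:=S_{\lb}$ is left-invertible and $\alpha:=\alpha_{\lb}$. Let $\alpha_n(v)$ be the partial sum of \eqref{series} over $0\le k\le n$, so that $\alpha_n(v)$ increases to $\alpha(v)$.

\begin{lemma}\label{closed}
For $v\in V$ and $n\in\mathbb N$,
\[
\alpha_n(v)=\frac{\|S^ne_{p^n(v)}\|^2}{\lb^{(n)}(v)^2}.
\]
\end{lemma}

\begin{proof}
If $u\in A(v,k)$ with $k\le n$, then $p^j(u)=p^j(v)$ for all $j\ge k$, and therefore $\lb^{(k)}(u)/\lb^{(k)}(v)=\lb^{(n)}(u)/\lb^{(n)}(v)$. The sets $A(v,0),\ldots,A(v,n)$ partition $G_{v,n}$. Hence $\lb^{(n)}(v)^2\alpha_n(v)=\sum_{u\in G_{v,n}}\lb^{(n)}(u)^2$, which is $\|S^ne_{p^n(v)}\|^2$ by \eqref{powers}.
\end{proof}

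Comparing a vertex with its parent now gives all that we need to know about $\alpha$ as a function on $V$.

\begin{proposition}\label{ratio}
The function $\alpha$ is either infinite everywhere or finite everywhere. In the second case, the function
\[
\rho(v):=\frac{\lambda_v^2\,\alpha(v)}{\alpha(p(v))},\qquad v\in V,
\]
is constant on each generation, and if $S$ is balanced, then $\rho(v)=\|Se_{p(v)}\|^2$.
\end{proposition}

\begin{proof}
Let $v\in V$ and $n\ge1$. Since $\lb^{(n)}(v)=\lambda_v\lb^{(n-1)}(p(v))$, Lemma~\ref{closed} gives
\begin{equation}\label{quotient}
\frac{\lambda_v^2\,\alpha_n(v)}{\alpha_{n-1}(p(v))}=\frac{\|Sh\|^2}{\|h\|^2},\qquad\text{where } h:=S^{n-1}e_{p^n(v)}.
\end{equation}
As $S$ is bounded and bounded below, the right side lies between two positive constants independent of $n$. So $\alpha(v)$ is finite if and only if $\alpha(p(v))$ is, and the first assertion follows because $\mathcal T$ is connected.

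Suppose that $\alpha$ is finite. Then the left side of \eqref{quotient} tends to $\rho(v)$ as $n\to\infty$. The right side depends on $v$ only through $p^n(v)$, which for two vertices of one generation is the same for all large $n$. Thus $\rho$ is constant on generations. Finally, by \eqref{powers}, $h$ is supported in the generation of $p(v)$. If $S$ is balanced, \eqref{diagonal} therefore gives $\|Sh\|^2=\|Se_{p(v)}\|^2\|h\|^2$ for every $n$, whence $\rho(v)=\|Se_{p(v)}\|^2$.
\end{proof}

\section{Projection onto the hyper-range}\label{S3}

The next formula gives the operator-theoretic meaning of the series. We use the convention $1/\infty=0$.

\begin{theorem}\label{projection}
Let $P$ be the orthogonal projection of $\ell^2(V)$ onto the hyper-range of $S$. Then
\[
(Pe_v)(v)=\|Pe_v\|^2=\frac1{\alpha(v)},\qquad v\in V.
\]
In particular, $S$ is analytic if and only if $\alpha$ is infinite everywhere.
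\end{theorem}

\begin{proof}
Let $P_n$ be the orthogonal projection onto the range of $S^n$. By \eqref{powers}, the vectors $S^ne_w$, $w\in V$, form an orthogonal basis of this range, and $e_v$ is orthogonal to all of them except the one with $w=p^n(v)$. Hence, by Lemma~\ref{closed},
\[
\|P_ne_v\|^2=\frac{|\langle e_v,S^ne_{p^n(v)}\rangle|^2}{\|S^ne_{p^n(v)}\|^2}
=\frac{\lb^{(n)}(v)^2}{\|S^ne_{p^n(v)}\|^2}=\frac1{\alpha_n(v)}.
\]
The ranges of the $P_n$ decrease to the range of $P$, so $P_n\to P$ strongly and $\|Pe_v\|^2=1/\alpha(v)$. Also $(Pe_v)(v)=\langle Pe_v,e_v\rangle=\|Pe_v\|^2$. The last assertion follows, since $S$ is analytic exactly when $Pe_v=0$ for all $v$.
\end{proof}

\begin{remark}
The criterion for analyticity and the first assertion of Proposition~\ref{ratio} are due to Chavan and Trivedi \cite[Corollary~3.4]{CT2026}, who derive them from their basis of the hyper-range. The computation of $P_n$ is a discrete instance of the known description of the range projection of a weighted composition operator by a conditional expectation (see \cite[Section~3]{B2026} and the references there). Kujur \cite[Section~2]{K2026} makes a similar computation for the idempotents $S^n(S')^{*n}$, which in general are not orthogonal projections.
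\end{remark}

\section{Proof of Theorem~\ref{main}}\label{S4}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{ratio}, applied to $S$ and to $S'=S_{\lb'}$, each of $\alpha_{\lb}$ and $\alpha_{\lb'}$ is finite everywhere or nowhere. When $\alpha$ is finite, \eqref{weight} reads $\rho(v)=1$. If this holds along a bilateral path, then it holds on $V$, by \eqref{path} and Proposition~\ref{ratio}. This proves the three equivalences in parentheses and shows that (i) and (ii) exclude each other. Two cases remain.

\smallskip
\noindent\emph{Case 1: $\alpha$ is infinite everywhere.}
Here $S$ is analytic by Theorem~\ref{projection}, so it has Wold-type decomposition if and only if $[\ker S^*]_S=\ell^2(V)$. By Proposition~\ref{classical}(i), this means that $S_{\lb'}$ is analytic. By Theorem~\ref{projection} for $S_{\lb'}$, that is condition (i).

\smallskip
\noindent\emph{Case 2: $\alpha$ is finite everywhere.}
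We show that
\[
S\text{ has Wold-type decomposition}\iff S\text{ is an isometry}\iff\text{(ii) holds}.
\]

Suppose that $S$ has Wold-type decomposition. Then $S^*Sf=f$ for every $f$ in the hyper-range. Take $f=Pe_v$ and evaluate at $v$. By \eqref{diagonal} and Theorem~\ref{projection},
\[
\frac{\|Se_v\|^2}{\alpha(v)}=\frac{1}{\alpha(v)},\qquad v\in V.
\]
So $\|Se_v\|=1$ for all $v$, and $S$ is an isometry by \eqref{diagonal}. The converse is Proposition~\ref{classical}(ii).

Next, (ii) says that $S$ is balanced and $\rho=1$ on $V$. By Proposition~\ref{ratio}, this is the same as saying that $S$ is balanced and $\|Se_{p(v)}\|=1$ for all $v$. Since $p$ is onto, it amounts to $\|Se_w\|=1$ for all $w\in V$, that is, to $S$ being an isometry.
\end{proof}

The two cases combine into a form of the theorem in which no series appears.

\begin{corollary}\label{noseries}
A left-invertible weighted shift $S$ on $\mathcal T$ has Wold-type decomposition if and only if $S$ is an isometry or both $S$ and $S'$ are analytic.
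\end{corollary}

\section{Examples}\label{S5}

The first example makes condition (ii) explicit, and the second concerns condition~(i).

\begin{example}
Let $S$ be an isometry. Then Lemma~\ref{closed} gives $\alpha_n(v)=\lb^{(n)}(v)^{-2}$, and so $\|Pe_v\|=\prod_{j\ge0}\lambda_{p^j(v)}$. It follows that the weights satisfying Theorem~\ref{main}(ii) are exactly those with
\[
\sum_{u:\,p(u)=w}\lambda_u^2=1\ \text{ for all }w\in V,\qquad
\prod_{j=0}^\infty\lambda_{p^j(v)}>0\ \text{ for some }v\in V.
\]
Related criteria for the larger class of centered weighted shifts are given in \cite{B2026}.
\end{example}

\begin{example}
Take the quasi-Brownian tree used in \cite[Section~5]{CT2026}. Here $V=\mathbb N\times\mathbb Z$, $p(0,m)=(0,m+1)$, and $p(n,m)=(n-1,m)$ for $n\ge1$. Fix $a,b,c>0$ with $a^2+b^2=1$, and let $\lambda_{(n,m)}$ be $a$, $b$ or $c$ according as $n=0$, $n=1$ or $n\ge2$. The norms $\|Se_v\|$ take the values $1$ and $c$, so $S$ is bounded and left-invertible, and it is an isometry only for $c=1$. Its Cauchy dual is obtained by replacing $c$ with $1/c$. Since $A((0,0),k)=\{(k,k)\}$,
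\[
\alpha\big((0,0)\big)=1+\frac{b^2}{a^2}\sum_{j=0}^\infty\Big(\frac ca\Big)^{2j}.
\]
Thus $S$ is analytic if and only if $c\ge a$, and $S'$ is analytic if and only if $c\le1/a$. In particular, neither of the two divergence conditions in Theorem~\ref{main}(i) implies the other. By Corollary~\ref{noseries}, $S$ has Wold-type decomposition if and only if $a\le c\le1/a$.
\end{example}

\section*{Appendix: The Cauchy dual and the Wold theorem}

The following well-known arguments are included to keep the paper self-contained.

\begin{proof}[Proof of Proposition~\ref{classical}]
(i) We have $(\ker T^*)^\perp=T\HH=T'\HH$, and $T'T^*$ is the identity on this space. A vector $f$ is orthogonal to $[\ker T^*]_T$ if and only if $T^{*n}f\in T\HH$ for all $n\in\mathbb N$. In that case $T^{*n}f=T'T^{*(n+1)}f$ for all $n$, so $f=(T')^nT^{*n}f$ by induction, and $f\in(T')^\infty(\HH)$. Conversely, let $f\in(T')^\infty(\HH)$ and $n\in\mathbb N$. Write $f=(T')^{n+1}g$. Since $T^*T'=I$, we get $T^{*n}f=T'g\in T\HH$.

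(ii) For an isometry $T'=T$, so (i) gives $\HH=T^\infty(\HH)\oplus[\ker T^*]_T$. Both summands are invariant under $T$, and hence they reduce $T$. The first lies in $T\HH$, on which $T^*T$ and $TT^*$ are both the identity. So $T$ is unitary on $T^\infty(\HH)$.
\end{proof}

\end{document}
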